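\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rmk}{Remark}

\title{The optimal exponent in the barycenter method\\ and $p$-entropy rigidity}
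\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a finite-volume quotient of a rank one symmetric space of non-compact type and dimension $n\geq3$. We show that the volume entropy rigidity theorem of Besson-Courtois-Gallot, including its equality case, remains true when the entropy is replaced by a smaller invariant defined through weighted $p$-Laplacians. This holds for $(n-1)/(n-2)\leq p\leq2$ in the real, complex and quaternionic cases and for $121/112\leq p\leq 2$ in the Cayley case. The main step is to find the optimal exponent in the determinant inequality of the barycenter method. It is $9/121$ for the Cayley hyperbolic plane, which settles a question of Ruan, and $1/(n-1)$ for all the other spaces. We also show that the rigidity theorem does not extend to all $p\geq1$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}
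Let $(N,g)$ be a complete, connected Riemannian $n$-manifold of finite volume, with universal cover $\widetilde N$. Its \emph{volume growth entropy} $h(g)$ is the infimum of those $a\geq0$ for which $e^{-a\dist(y,\cdot)}$ is integrable on $\widetilde N$, and $\ent(g)=h(g)^n\vol(N,g)$.

We work with a family of smaller invariants. Let $p\geq1$, let $\sigma$ be a Borel probability measure on $N$, and let $\widetilde\sigma$ be its $\pi_1(N)$-invariant lift. Denote by $\Lambda_p(g,\sigma)$ the largest constant $\Lambda$ such that
$$\int_{\widetilde N}|du|^p\,d\widetilde\sigma\geq\Lambda\int_{\widetilde N}|u|^p\,d\widetilde\sigma,\qquad\forall u\in C^1_c(\widetilde N).$$
For $p>1$ this is the bottom of the spectrum of a weighted $p$-Laplacian, and for $p=1$ it is a weighted Cheeger constant. We define the \emph{$p$-entropy} and its scale invariant version by
$$h_p(g)=\sup_\sigma\,p\,\Lambda_p(g,\sigma)^{1/p},\qquad \ent_p(g)=h_p(g)^n\vol(N,g).$$
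By Lemma \ref{monotone} below,
$$h_p(g)\leq h_q(g)\leq h(g)\qquad\text{for }1\leq p\leq q\leq2.$$

Throughout, $X=\KK\mathbf H^m$ with $\KK\in\{\RR,\CC,\HH,\OO\}$ and $m\geq2$ (so $m=2$ if $\KK=\OO$). We put $d=\dim_\RR\KK$ and assume $n=dm\geq3$. The maximal sectional curvature is $-1$, so the entropy of $X$ is $h_0=n+d-2$. Set
$$s_X=\begin{cases}\dfrac1{n-1},&\KK\neq\OO,\\[2mm] \dfrac9{121},&\KK=\OO,\end{cases}\qquad\quad
p_X=\frac1{1-s_X}=\begin{cases}\dfrac{n-1}{n-2},&\KK\neq\OO,\\[2mm] \dfrac{121}{112},&\KK=\OO.\end{cases}$$

\begin{thm}\label{main}
Let $(M,g_0)$ and $(N,g)$ be complete, connected, oriented $n$-manifolds of finite volume, with $(M,g_0)$ covered by $X$. Let $f:N\to M$ be a proper smooth map with $\deg f\neq0$. If $p_X\leq p\leq2$, then
\begin{align}\label{main_ineq}
\ent_p(g)\geq|\deg f|\ent(g_0).
\end{align}
Equality holds if and only if, after rescaling $g$, the map $f$ is homotopic to a Riemannian covering.
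\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(1).] With $\ent(g)$ in place of $\ent_p(g)$, this is the theorem of Besson-Courtois-Gallot \cite{BCG1}. It was extended to finite volume by Boland-Connell-Souto \cite{BCS} and Storm \cite{Storm}, and its proof in the Cayley case was completed by Ruan \cite{Ruan}. Theorem \ref{main} implies it, since $h_p\leq h$.
\item[(2).] The inequality for $p=2$ is essentially what the original proof gives, because that proof bounds the spherical volume introduced in \cite{BCG0}. See Kotschick \cite{Kot} for related spectral and isoperimetric invariants. The new content is the range $p<2$, which is non-empty for every $X$ except $\RR\mathbf H^3$.
\item[(3).] The improvement is strict. Suppose $N$ is closed. By Example \ref{example}, it carries metrics for which $h/h_p$ is arbitrarily large and $h_2/h_p>\pi/(2p)-\epsilon$. We have $\pi/(2p_X)>1$ for all $n\geq4$, and $\pi/(2p_X)>1.45$ in the Cayley case.
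\end{enumerate}
\end{rmk}

The range of $p$ is governed by the exponent in a determinant inequality for the Busemann functions $B_\theta$ of $X$. Our second result determines this exponent for every $X$.

\begin{thm}\label{exponent}
Let $s>0$ and $x\in X$. The inequality
\begin{align}\label{det_ineq}
\det\left(\int_{\partial_\infty X}\hess B_\theta|_x\,d\mu(\theta)\right)\geq\left(\frac{h_0}n\right)^n\det\left(n\int_{\partial_\infty X}dB_\theta^2|_x\,d\mu(\theta)\right)^{s}
\end{align}
holds for all probability measures $\mu$ on $\partial_\infty X$ if and only if $s\geq s_X$.
\end{thm}

The determinant on the right is at most $1$, so a smaller $s$ gives a stronger inequality. Volume entropy rigidity needs $s=1/2$. For $d=1,2,4$ the argument of \cite[Appendice B]{BCG1} gives $s=d/(n+d-2)$, which equals $s_X$ only in the real case. That argument uses complex structures, which do not exist on $\OO\mathbf H^2$. In the Cayley case Ruan proved \eqref{det_ineq} with $s=1/2$, observed that the method allows $1/2-\epsilon$ for a small $\epsilon$, and left the exponent $d/(n+d-2)=4/11$ open (see the remark closing \cite[Subsection 4.3]{Ruan}). Theorem \ref{exponent} shows that $4/11$ works and can be lowered to exactly $9/121$.

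The Cayley plane is exceptional in Theorem \ref{exponent}. For the other spaces the obstruction to a smaller exponent comes from measures concentrating near two points. For $\OO\mathbf H^2$ it comes from measures close to the visual measure.

It is natural to ask whether Theorem \ref{main} holds for all $p\geq1$. It does not.

\begin{thm}\label{failure}
Let $(M,g_0)$ be a closed oriented hyperbolic $3$-manifold. There are metrics $g$, conformal and arbitrarily $C^\infty$-close to $g_0$, such that $\ent_p(g)<\ent(g_0)$ for all $p\geq1$ sufficiently close to $1$.
\end{thm}

The number $p_X$ is the exact threshold for the pointwise Jacobian estimate on which our proof rests (see the remark after Lemma \ref{jacobian}). We do not determine the exact threshold for \eqref{main_ineq} itself. In particular, we do not decide whether \eqref{main_ineq} holds in the Cayley case for $1\leq p<121/112$.

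In Section \ref{s2} we restate Theorem \ref{exponent} in terms of matrices. Section \ref{s3} deduces Theorem \ref{main} from it. Section \ref{s4} proves the matrix inequality by studying a minimizer $H$ of its defect. If $H$ has a large eigenvalue, the critical point equation shows that the defect is positive. In the quaternionic and Cayley cases, the remaining matrices are handled by a change of variables. It turns the defect into the trace of a function of one matrix, plus an explicit term, and we bound that function by its tangent lines. Theorem \ref{failure} is proved in Section \ref{s5}.

\section{Lines and Busemann functions in rank one}\label{s2}
We identify symmetric bilinear forms on $T_xX$ with symmetric matrices. Each unit vector $v\in T_xX$ lies in a unique $\KK$-line $L(v)$, of real dimension $d$. Let $\pi_v$ be the orthogonal projection onto $L(v)$. The operator $-R(\cdot,v)v$ equals $0$ on $\RR v$, $4$ on $L(v)\cap v^\perp$, and $1$ on $L(v)^\perp$. If $v=\nabla B_\theta(x)$, then $\hess B_\theta|_x$ is its square root
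$$K_v=\id-2vv^T+\pi_v.$$
For the Cayley case of these facts see \cite[Section 2 and Subsection 4.2]{Ruan}. In that case the next lemma is essentially \cite[Lemma 4.2]{Ruan}. We give a proof which works for all $\KK$.

\begin{lem}\label{lines}
There is a linear map $H\mapsto\widehat H$ on symmetric matrices which sends $vv^T$ to $\pi_v$ for each unit vector $v$. It has the following properties.
\begin{enumerate}
\item[(1).] $\widehat H(v,v)=\tr(H\pi_v)$ for unit vectors $v$. If $H\geq0$, then $\widehat H\geq H$.
\item[(2).] For each $H$ there is an orthogonal decomposition $T_xX=L_1\oplus\dots\oplus L_m$ into $\KK$-lines such that $\widehat H$ acts on $L_j$ as the scalar $\lambda_j=\tr(H|_{L_j})$.
\end{enumerate}
\end{lem}
\begin{proof}
For unit vectors $v,w$ we have
$$3\pi_v(w,w)=-\langle R(w,v)v,w\rangle+4\langle v,w\rangle^2-|v|^2|w|^2.$$
The right hand side is quadratic in $v$, so the linear map exists. It is also symmetric in $v$ and $w$. Together with $\pi_w\geq ww^T$, this gives (1) for $H=ww^T$, and hence in general.

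By (1), $\widehat H(v,v)$ depends only on $L(v)$. Thus the top eigenspace of $\widehat H$ contains a line $L_1$. The symmetry $\pi_v(w,w)=\pi_w(v,v)$ shows that $L_1^\perp$ is a union of lines. Repeating the argument in $L_1^\perp$ gives (2).
\end{proof}

For $H\geq0$ of trace $1$, put
$$K=K(H)=\id-2H+\widehat H.$$
If $H=\int dB_\theta^2\,d\mu$, then $K(H)=\int\hess B_\theta\,d\mu$. Every $H\geq0$ of trace $1$ arises from some $\mu$. Lemma \ref{lines} gives
\begin{align}\label{Kfacts}
K\geq\id-H,\qquad K(v,v)=\tr(HK_v)\quad\text{for }|v|=1.
\end{align}
Let $\cH$ be the set of positive definite matrices of trace $1$, and define the \emph{defect}
$$S(H)=\ln\det K(H)-n\ln\frac{h_0}n-s_X\ln\det(nH),\qquad H\in\cH.$$
Since $K(\id/n)=(h_0/n)\id$, we have $S(\id/n)=0$. The following proposition is proved in Section \ref{s4}.

\begin{prop}\label{key}
We have $S\geq0$ on $\cH$. Moreover, if $S(H_k)\to0$, then $H_k\to\id/n$.
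\end{prop}

\section{The barycenter approach to $p$-entropy rigidity}\label{s3}
\subsection{Basic properties of the $p$-entropy}
Sums over $\gamma$ run over the deck group $\pi_1(N)$. The first inequality below is a weighted form of an observation of Lindqvist \cite{Lin}.

\begin{lem}\label{monotone}
If $1\leq p<q\leq2$, then $h_p(g)\leq h_q(g)\leq h(g)$.
\end{lem}
\begin{proof}
Apply the definition of $\Lambda_p$ to $|u|^{q/p}$. H\"older's inequality gives
$$\Lambda_p\int|u|^q\leq(q/p)^p\left(\int|u|^q\right)^{1-p/q}\left(\int|du|^q\right)^{p/q},$$
so $p\Lambda_p^{1/p}\leq q\Lambda_q^{1/q}$.

It remains to show $h_2\leq h$. Let $a>h(g)$ and $\epsilon>0$. Choose a smooth function $r$ on $\widetilde N$ with $|r-\dist(y_0,\cdot)|\leq1$ and $|dr|\leq1+\epsilon$. The series $W=\sum_\gamma e^{-ar\circ\gamma}$ converges in $C^1_{\mathrm{loc}}$, by comparison with the integral of $e^{-ar}$ over disjoint translates of a small ball. Put $u=(e^{-ar}/W)^{1/2}$. Then $\sum_\gamma u^2\circ\gamma=1$. Also, $4\sum_\gamma|du|^2\circ\gamma$ is the variance of the covectors $a\,d(r\circ\gamma)$ with respect to the weights $u^2\circ\gamma$. So for every $\sigma$,
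$$\int u^2\,d\widetilde\sigma=1,\qquad 4\int|du|^2\,d\widetilde\sigma\leq a^2(1+\epsilon)^2.$$
By completeness we can cut off $u$ with arbitrarily small error. Hence $h_2(g)\leq a(1+\epsilon)$.
\end{proof}

The supremum over $\sigma$ converts integral inequalities into pointwise ones.

\begin{lem}\label{dual}
Let $a>h_p(g)$ and let $C\subset N$ be compact. There are finitely many $u_j\in C_c^1(\widetilde N)$ such that
$$p^p\sum_{j,\gamma}|du_j|^p\circ\gamma<a^p\sum_{j,\gamma}|u_j|^p\circ\gamma\qquad\text{over }C.$$
\end{lem}
\begin{proof}
Finite sums of the functions $q_u=\sum_\gamma(a^p|u|^p-p^p|du|^p)\circ\gamma$ form a convex cone in $C^0(C)$. Suppose that it misses the open cone of positive functions. By the Hahn-Banach and Riesz theorems, there is a probability measure $\sigma$ on $C$ with $\int q_u\,d\sigma\leq0$ for all $u$. Then $p\Lambda_p(g,\sigma)^{1/p}\geq a$, a contradiction.
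\end{proof}

\begin{exa}\label{example}
Let $N$ be as in Theorem \ref{main} and closed. Then $\pi_1(N)$ contains a free group of any rank $k$. Represent its generators by disjoint embedded loops, each crossing a ball $B$ once. Choose a metric in which each loop has length $1$ and its part in $B$ is very short. Below, $o(1)$ denotes errors which can be made as small as we like.

Take $0\leq u\in C^\infty_c(\widetilde N)$ whose translates have no common zero, with the following behavior. It equals $1$ on one lift of $B$ and $0$ on the other lifts. Along the $2k$ lifted arcs leaving that lift it approximates $1-t$, with $|du|\leq1+o(1)$. It vanishes on all other lifted arcs. On the loops we then have
$$\frac{p^p\sum_\gamma|du|^p\circ\gamma}{\sum_\gamma u^p\circ\gamma}\leq\frac{2p^p}{t^p+(1-t)^p}+o(1)\leq(2p)^p+o(1).$$
Enlarge the metric conformally away from the loops so that the last bound holds everywhere. Then shrink it inside $B$, where $du=0$, until the loops almost meet. For the resulting metric, $h_p\leq2p+o(1)$. All generators move a common base point by at most $1+o(1)$, so $h\geq\ln(2k-1)-o(1)$.

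For $a>h_2$, normalizing the functions of Lemma \ref{dual} gives an equivariant $(a/2)$-Lipschitz map from $\widetilde N$ to the unit sphere of a multiple of $\ell^2(\pi_1(N))$. The Markov operator of the free group has norm $\sqrt{2k-1}/k$ on this space \cite{Kesten}. Hence some generator moves the image of the base point through an angle at least $\arccos(\sqrt{2k-1}/k)$. Thus $h_2\geq2\arccos(\sqrt{2k-1}/k)-o(1)$, which is close to $\pi$ for large $k$.
\end{exa}

\subsection{The Jacobian estimate}
For the rest of this section, $p_X\leq p\leq2$. Normalize $B_\theta(o)=0$ at a fixed point $o\in X$.

Let $w_i\geq0$ be a locally finite family of $C^1$ functions on an open subset of $\widetilde N$, with positive sum. Let $\nu_i$ be visual probability measures on $\partial_\infty X$. We allow one $\nu_i$ to be a Dirac mass instead, provided that its weight is less than half of $\sum_iw_i$. Put
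$$\cB_y(x)=\sum_iw_i(y)\int B_\theta(x)\,d\nu_i(\theta).$$
For a visual measure $\nu$ we have $\int B_\theta(x)\,d\nu\sim\dist(x,o)$ as $x\to\infty$. Also $B_\theta(x)\geq-\dist(x,o)$ for every $\theta$. So $\cB_y$ tends to $+\infty$ at infinity, and its Hessian is positive definite. Its unique critical point $\widetilde F(y)$ is the \emph{barycenter} of \cite{BCG1}, and $\widetilde F$ is $C^1$ by the implicit function theorem.

Fix $y$. Let $\EE$ denote expectation over pairs $(i,\theta)$ with law proportional to $w_i(y)\,d\nu_i(\theta)$. Set
$$v=\nabla B_\theta(\widetilde F(y)),\qquad\xi=\nabla\ln w_i(y),\qquad H=\EE[vv^T]\in\cH,\qquad E(y)=\big(\EE|\xi|^p\big)^{1/p}.$$
Note that $dw_i=0$ wherever $w_i=0$. Differentiating the barycenter equation gives
\begin{align}\label{dF}
K(H)\,d\widetilde F=-\EE[v\xi^T].
\end{align}

\begin{lem}\label{jacobian}
We have $|\Jac\widetilde F|\leq(E/h_0)^ne^{-S(H)}\leq(E/h_0)^n$.
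\end{lem}
\begin{proof}
Let $s=1-1/p\in[s_X,1/2]$. Since $2s\leq1$ and $|v|=1$, Jensen's inequality gives $|H^{-s}v|^2\leq\langle H^{-1}v,v\rangle^{2s}$. Hence $\EE|H^{-s}v|^{1/s}\leq\tr(H^{-1}H)=n$. By H\"older's inequality the trace norm satisfies
$$\big\|H^{-s}\EE[v\xi^T]\big\|_1\leq\EE\big[|H^{-s}v|\,|\xi|\big]\leq n^sE.$$
The arithmetic-geometric mean inequality for the singular values now gives
\begin{align}\label{holder}
\big|\det\EE[v\xi^T]\big|\leq(E/n)^n\det(nH)^{1-1/p}.
\end{align}
We conclude by \eqref{dF}, the bound $\det(nH)\leq1$, and Proposition \ref{key}.
\end{proof}

\begin{rmk}
Inequality \eqref{holder} is sharp for every $H=\sum_i\eta_ie_ie_i^T$ and every $p$. Indeed, put mass $\eta_i/2$ at each of the two boundary points where $v=\pm e_i$, and take $\xi=\pm(n\eta_i)^{-1/p}e_i$ there. Then $E=1$ and equality holds. Dirac masses are limits of visual measures. So by Theorem \ref{exponent} the estimate $|\Jac\widetilde F|\leq(E/h_0)^n$ fails for every $p<p_X$.
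\end{rmk}

\subsection{Proof of Theorem \ref{main}}
We may assume that $\deg f>0$ and $h_p(g)<\infty$. Let $\rho=f_*$, and let $\widetilde f:\widetilde N\to X$ be a $\rho$-equivariant lift of $f$.

\medskip
\textit{Step 1: Construction of a map.} Let $a>h_p(g)$. Let $M_0\subset M$ be a compact core whose complement lifts to a disjoint union of open horoballs. Let $C\subset N$ be a compact set containing $f^{-1}(M_0)$. By completeness there is a smooth $\chi:N\to[0,1]$ with $|d\chi|\leq1$ which vanishes near $C$, such that $U=\{\chi<1\}$ is relatively compact. If $M$ is closed, we take $M_0=M$, $C=N$ and $\chi=0$.

When $\widetilde f(y)$ lies in one of the horoballs, let $\theta(y)\in\partial_\infty X$ be its center. The map $\theta(\cdot)$ is equivariant and locally constant.

Apply Lemma \ref{dual} to $\overline U$. Attach the weight $w_{j,\gamma}=|u_j\circ\gamma^{-1}|^p$ to the visual measure at $\rho(\gamma)o$. The sum $W$ of these weights is positive over $\overline U$. Finally, attach the weight $\chi^pW$ to the Dirac mass at $\theta(y)$. Over $U$ this is less than half of the total weight. The barycenter $\widetilde F$ is $\rho$-equivariant, and it descends to a map $F:U\to M$.

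By Lemma \ref{dual}, $E\leq a$ on $C$. H\"older's inequality gives $|dW|\leq aW$. Hence on $U$ we have $E^p\leq a^p+(a\chi+p)^p$, and so $E\leq2a+2$.

\medskip
\textit{Step 2: The degree.} We claim that for $\chi(y)$ close to $1$, the point $\widetilde F(y)$ lies in the same horoball as $\widetilde f(y)$. By compactness of $\overline U$ it suffices to consider a sequence $y_k\to y$ in $\widetilde N$ with $\chi(y_k)<1=\chi(y)$. Put $x_k=\widetilde F(y_k)$ and $\theta_0=\theta(y)$.

Suppose that $x_k$ accumulates at some $x\in X$. Then $-\nabla B_{\theta_0}(x)$ is the average of $\nabla B_\theta(x)$ with respect to a probability measure without atoms. Such an average has norm less than $1$, a contradiction. So $x_k\to\infty$, and the contribution of the visual measures to $\cB_{y_k}(x_k)$ tends to $+\infty$. But $\cB_{y_k}(x_k)\leq\cB_{y_k}(o)=0$. Therefore $B_{\theta_0}(x_k)\to-\infty$, which proves the claim.

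Choose a regular value $t<1$ of $\chi$ close to $1$. Horoballs are convex, so the geodesic homotopy from $f$ to $F$ on $\{\chi\leq t\}$ keeps the boundary outside $M_0$. Thus $F|_{\{\chi\leq t\}}$ has degree $\deg f$ over $M_0$. The area formula and Lemma \ref{jacobian} give
\begin{align}\label{degree}
\deg f\cdot\vol(M_0)\leq\int_C(\Jac F)^+\,dg+\left(\frac{2a+2}{h_0}\right)^n\vol(N\setminus C),
\end{align}
and $|\Jac F|\leq(a/h_0)^n$ on $C$. Let $M_0$ exhaust $M$, let $C$ exhaust $N$, and let $a\to h_p(g)$. This proves \eqref{main_ineq}.

\medskip
\textit{Step 3: The equality case.} We follow the strategy of \cite[Section 7]{BCG1}. Suppose that equality holds, and rescale so that $h_p(g)=h_0$. Then $\vol(N)=\deg f\cdot\vol(M)$. Take $a_k\downarrow h_0$ and exhaustions of $M$ and $N$ as above. Let $F_k$ and $H_k$ be the resulting maps and matrices. By \eqref{degree}, $\Jac F_k\to1$ in measure on compact sets. By Lemma \ref{jacobian} and Proposition \ref{key}, the largest eigenvalue $\eta_k$ of $H_k$ tends to $1/n$ in the same sense.

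Fix a compact set and let $k$ be large. Where $\eta_k<1/2$, \eqref{Kfacts} and \eqref{dF} give $\|dF_k\|\leq2a_k$. At such points, differentiating $H_k=\EE[vv^T]$ and using $\|\hess B_\theta\|\leq2$ gives
$$\|\nabla H_k\|\leq2\EE|\xi|+4\|dF_k\|\leq10a_k.$$
So the functions $\min(\eta_k,1/2)$ are locally equi-Lipschitz. They therefore converge to $1/n$ locally uniformly, and so $K(H_k)\to(h_0/n)\id$ locally uniformly.

Since $\|\EE[v\xi^T]\|_1\leq a_k$, we obtain $\|dF_k\|_1\leq n+o(1)$ locally uniformly. Together with $\Jac F_k\to1$, this forces all singular values of $dF_k$ to tend to $1$ in $L^1_{\mathrm{loc}}$.

As $\deg f\neq0$, the image of $\rho$ has finite index in $\pi_1(M)$. It therefore contains two loxodromic elements with no common fixed point at infinity. Both move $\widetilde F_k(y_0)$ by a bounded amount, so this sequence is bounded. Hence a subsequence of $\widetilde F_k$ converges locally uniformly to a $\rho$-equivariant map. The limit descends to a locally Lipschitz map $F:N\to M$ homotopic to $f$.

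Weak lower semicontinuity gives $\|dF\|\leq1$ almost everywhere. Weak continuity of Jacobians gives $\Jac F=1$ almost everywhere. So $dF$ is almost everywhere an orientation-preserving isometry. A Lipschitz map with this property is a smooth local isometry \cite[Theorem 1.1]{KMS}. Since $N$ is complete, $F$ is a Riemannian covering.

Conversely, suppose that $f$ is homotopic to a Riemannian covering with $l$ sheets. Then $f$ lifts to this covering, so $l$ divides $\deg f$. By Lemma \ref{monotone}, $\ent_p(g)\leq l\ent(g_0)\leq\deg f\cdot\ent(g_0)$. Thus equality holds in \eqref{main_ineq}.\qed

\section{The optimal exponent}\label{s4}
In this section $s=s_X$, and $\eta$ denotes the largest eigenvalue of $H\in\cH$. We use the functions
$$\omega(z)=z-1-\ln z,\qquad\phi(t)=\ln(1-t)-s\ln t.$$
The function $\phi$ is strictly convex on $(0,t_*]$ and strictly concave on $[t_*,1)$, where $t_*=\sqrt s/(1+\sqrt s)$.

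\subsection{The optimal exponent: matrices with a large eigenvalue}
Put
$$\Delta=\frac n{n-1}\ln\frac{2^{d-1}}n+\ln(n-1)-n\ln\frac{h_0}n.$$

\begin{lem}\label{large}
Let $v$ be a unit vector with $Hv=\eta v$, and let $\kappa=\tr(K^{-1}K_v)/(n-1)$. Then
\begin{align}\label{large_ineq}
S(H)\geq\Delta-(n-1)\ln\kappa-\frac{\ln\eta}{n-1}-\left(s-\frac1{n-1}\right)\ln\det(nH).
\end{align}
We always have $\kappa\leq1/\eta$. If $H$ is a critical point of $S$, then
\begin{align}\label{critical}
(n-1)\ln\kappa\leq1+s\left(\frac1\eta-n\right).
\end{align}
\end{lem}
\begin{proof}
The matrix $K_v$ kills $v$ and has determinant $2^{d-1}$ on $v^\perp$. For positive definite $P$, the arithmetic-geometric mean inequality on $v^\perp$ therefore gives
$$2^{d-1}P^{-1}(v,v)\det P=2^{d-1}\det(P|_{v^\perp})\leq\left(\frac{\tr(PK_v)}{n-1}\right)^{n-1}.$$
Taking $P=K^{-1}$, and then $P=H$ together with \eqref{Kfacts}, we get
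$$\det K\geq2^{d-1}K(v,v)\kappa^{1-n},\qquad K(v,v)\geq(n-1)\left(\frac{2^{d-1}\det H}\eta\right)^{1/(n-1)}.$$
These two inequalities give \eqref{large_ineq}.

The spectral decomposition of $H$ shows that $K\geq\eta K_v$. Since $K_v$ has rank $n-1$, it follows that $\kappa\leq1/\eta$.

At a critical point, differentiating $S$ in the direction $vv^T-H$ gives $\tr(K^{-1}K_v)-n=s(1/\eta-n)$. Now \eqref{critical} follows from $\ln\kappa\leq\kappa-1$.
\end{proof}

\begin{lem}\label{Delta}
If $d=1$ or $2$, then $\Delta>0$. If $d=4$, then $(n-1)\Delta>1$. If $d=8$, then $\Delta>-0.1692$.
\end{lem}
\begin{proof}
For $d=1$,
$$(n-1)\Delta=n(n-2)\ln\tfrac n{n-1}-\ln(n-1)>n-2-\ln(n-1)>0.$$
For $d=2$,
$$(n-1)\Delta=n\ln\tfrac{2(n-1)}n-\ln(n-1)\geq n\ln\tfrac32-\ln(n-1)>0.$$
For $d=4$,
$$(n-1)\Delta=n\ln8-n\ln\tfrac n{n-1}-\ln(n-1)-n(n-1)\ln\left(1+\tfrac2n\right).$$
This equals $1.125\ldots$ when $n=8$. When $n\geq12$, the three subtracted terms are at most
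$$\tfrac{12}{11},\qquad\ln13+\tfrac{n-14}{13},\qquad2n-4+\tfrac{14}{3n}$$
respectively. The last bound uses $\ln(1+t)\leq t-t^2/2+t^3/3$. Since $\ln8>2+\frac1{13}$, we get
$$(n-1)\Delta>4+\tfrac{14}{13}-\ln13-\tfrac{12}{11}-\tfrac7{18}>1.$$
For $d=8$, we have $\Delta=\frac{16}{15}\ln8+\ln15-16\ln\frac{11}8=-0.16913\ldots$.
\end{proof}

Let $H_k\in\cH$ converge to a singular matrix $H_\infty$. If $H_\infty$ has rank at least $2$, then $K(H_\infty)>0$ by \eqref{Kfacts}, so $S(H_k)\to\infty$. If it has rank $1$, then $\eta\to1$. In that case Lemma \ref{large} gives $\liminf S(H_k)\geq\Delta>0$ for $d\leq4$. For $d=8$ it gives $S(H_k)\to\infty$, because $9/121>1/15$.

Thus $\{S\leq\epsilon\}$ is a non-empty compact subset of $\cH$ for small $\epsilon>0$. Proposition \ref{key} therefore reduces to the following claim.
\begin{align}\label{claim}
\text{If $H$ minimizes $S$ on $\cH$, then $H=\id/n$.}
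\end{align}
In the next three subsections $H$ is a minimizer. In particular it is a critical point, and $S(H)\leq0$.

\subsection{The optimal exponent: the real and complex cases}
Suppose that a function $\psi$ is strictly convex on $(0,c]$ and strictly concave on $[c,1)$. Consider a minimum point of $\sum_i\psi(x_i)$ on the open simplex. The coordinates which are at most $c$ are equal, since otherwise we could average two of them. At most one coordinate exceeds $c$, since otherwise we could move two of them apart.

\medskip
\textbf{The real case.} This case is due to \cite[B.4 Lemme]{BCG1}, and we include the short proof. Here $K=\id-H$, so $S=\tr\phi(H)+\mathrm{const}$. The eigenvalues of $H$ therefore have the form $1-(n-1)y,y,\dots,y$. Along this family,
$$\frac{dS}{dy}=\frac1{1-(n-1)y}-\frac{n-1}{1-y}.$$
As $n\geq3$, this vanishes only at $y=1/n$.

\medskip
\textbf{The complex case.} Let $J$ be the complex structure. Then $K=\id-A$, where $A=H-JHJ^{-1}$. Since $A$ anticommutes with $J$, it has an orthonormal eigenbasis of the form $v_1,Jv_1,\dots,v_m,Jv_m$. Replacing $H$ by its diagonal part in this basis does not change $K$. By Hadamard's inequality it strictly increases $\det H$ unless $H$ is diagonal. So $H$ is diagonal, with entries $(\lambda_j\pm a_j)/2$, and
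$$S=\sum_{j=1}^m\left[\ln(1-a_j^2)-s\ln(\lambda_j^2-a_j^2)\right]+\mathrm{const}.$$
For fixed $\lambda_j$, the bracket is minimal exactly when $a_j^2=\max\{0,(\lambda_j^2-s)/(1-s)\}$. Its minimum is $\psi(\lambda_j)$, where
$$\psi(\lambda)=\begin{cases}-2s\ln\lambda,&\lambda\leq\sqrt s,\\(1-s)\ln(1-\lambda^2)+\mathrm{const},&\lambda\geq\sqrt s.\end{cases}$$
This function is of the above type, with $c=\sqrt s$.

Suppose that some $\lambda_j$, say $\lambda_1$, exceeds $\sqrt s$. Note that $\sqrt s>1/m$. The other $\lambda_j$ then all equal $(1-\lambda_1)/(m-1)<\sqrt s$. Since $2s(m-1)=1-s$, along this family we have
$$\sum_j\psi(\lambda_j)=(1-s)\ln(1+\lambda_1)+\mathrm{const}.$$
This is strictly increasing in $\lambda_1$, contradicting minimality. So all $\lambda_j$ equal $1/m$ and all $a_j$ vanish. This proves \eqref{claim} for $d=2$.

\subsection{The optimal exponent: a change of variables and the quaternionic case}
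Let $L_j$ and $\lambda_j$ be as in Lemma \ref{lines}, so that $\sum_j\lambda_j=1$. Put
$$D=\id+\widehat H,\qquad T=2D^{-1/2}HD^{-1/2}.$$
Then $K=D^{1/2}(\id-T)D^{1/2}$. So $0<T<\id$, and
\begin{align}\label{ST}
S(H)=\tr\phi(T)+(1-s)d\sum_{j=1}^m\ln(1+\lambda_j)+\mathrm{const},
\end{align}
where the constant is determined by $S(\id/n)=0$. Let $\tau$ be the largest eigenvalue of $T$. By Lemma \ref{lines},
\begin{align}\label{Tfacts}
t_j:=\tr(T|_{L_j})=\frac{2\lambda_j}{1+\lambda_j},\qquad\tau=\max_{|v|=1}\frac{2H(v,v)}{1+\widehat H(v,v)}\leq\frac{2\eta}{1+\eta}.
\end{align}
Let $\ell_c$ be the tangent line of $\phi$ at $c$. Then
$$\phi(t)-\ell_c(t)=s\,\omega\left(\frac tc\right)-\omega\left(\frac{1-t}{1-c}\right).$$

\begin{fact}\label{tangent}
Let $0<c<t_*<b<1$, and suppose that $\phi(b)>\ell_c(b)$. Then for each $c'\in(0,c]$ we have $\phi\geq\ell_{c'}$ on $(0,b]$, with equality only at $c'$.
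\end{fact}
\begin{proof}
On $(0,t_*]$ this is strict convexity. On $[t_*,b]$ the function $\phi-\ell_{c'}$ is concave. It is positive at both endpoints, because $\ell_{c'}(b)\leq\ell_c(b)$.
\end{proof}

Now let $d=4$, so that $n=4m$ and $s=1/(4m-1)$. If $\eta\geq1/3$, then Lemmas \ref{large} and \ref{Delta} give
$$(n-1)S(H)\geq(n-1)\Delta-\omega(1/\eta)>1-\omega(3)>0,$$
a contradiction. So $\eta<1/3$, and $\tau<1/2$ by \eqref{Tfacts}.

At $H=\id/n$ we have $T=c\,\id$ with $c=1/(2m+2)<t_*$. We check the hypothesis of Fact \ref{tangent} for this $c$ and $b=1/2$. Put
$$\Omega(z)=\frac{\omega(z)}{(z-1)^2}=\int_0^1\frac{u\,du}{1-u+uz}.$$
Then $\Omega(z)$ is decreasing and $z\Omega(z)$ is increasing. The inequality $\phi(1/2)>\ell_c(1/2)$ reads
$$\frac{(2m+1)^2}{4m-1}\,\Omega(m+1)>\Omega\left(\frac{m+1}{2m+1}\right).$$
The right hand side is less than $\Omega(1/2)<0.773$. For $m=2,3,4,5$ the left hand side exceeds $0.804$, $0.798$, $0.806$, $0.817$ respectively. For $m\geq6$ it exceeds $(m+1)\Omega(m+1)\geq7\Omega(7)>0.788$.

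Hence $\phi(T)\geq\ell_c(T)$, with equality only if $T=c\,\id$. Put $z_j=(1+\lambda_j)/(1+1/m)$. Then $z_j<2$ and $\sum_j(z_j-1)=0$. Moreover,
$$\phi'(c)(t_j-4c)=\beta\left(\frac1{z_j}-1\right),\qquad\text{where }\beta=\frac{4m}{2m+1}+\frac{4m}{4m-1}>2.6.$$
So \eqref{ST} gives
$$S(H)\geq\sum_j\left[\beta\left(\frac1{z_j}-1\right)+4(1-s)\ln z_j\right]=\sum_j\frac{(z_j-1)^2}{z_j}\Big[\beta-4(1-s)z_j\Omega(z_j)\Big].$$
Each bracket in the last sum is positive, since $8\Omega(2)<2.5$. As $S(H)\leq0$, all $z_j$ equal $1$ and $T=c\,\id$. Thus $H=\id/n$.

\subsection{The optimal exponent: the Cayley case}
Here $n=16$, $m=2$, $s=9/121$ and $t_*=3/14$. We first consider the matrices
$$H_u=\frac{1+u}{16}\id_{L_1}\oplus\frac{1-u}{16}\id_{L_2},\qquad|u|<1.$$
They satisfy $\widehat{H_u}=8H_u$, so $K(H_u)$ has eigenvalues $\frac{11}8(1\pm\frac3{11}u)$. Therefore
\begin{align}\label{Hu}
\det K(H_u)=\left(\frac{22}{16}\right)^{16}\left(1-\frac{9u^2}{121}\right)^8,\qquad\det(16H_u)=(1-u^2)^8.
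\end{align}
By Bernoulli's inequality $S(H_u)\geq0$, with equality only for $u=0$. We now return to the minimizer $H$ and distinguish three cases.

\medskip
\textbf{Case 1: $\tau\leq2/5$.} We have
$$s\,\omega(16/5)>0.077>0.064>\omega(24/35).$$
So Fact \ref{tangent} applies with $c=1/8$ and $b=2/5$. Since $t_j<1$, it gives $\phi(T)\geq\ell_{t_j/8}(T)$ for $j=1,2$. Taking the trace over $L_j$, we obtain
$$\tr\big(\phi(T)|_{L_j}\big)\geq8\phi(t_j/8).$$
Equality holds only if $L_j$ lies in the kernel of $\phi(T)-\ell_{t_j/8}(T)$, that is, only if $T$ acts on $L_j$ as $t_j/8$.

Let $u=\lambda_1-\lambda_2$. The matrix $H_u$ has the same $\lambda_j$ as $H$, and its matrix $T$ acts on $L_j$ as $t_j/8$. So \eqref{ST} gives $0\geq S(H)\geq S(H_u)\geq0$. The equality cases show that $H=H_u$ and $u=0$.

\medskip
\textbf{Case 2: $2/5\leq\tau\leq4/5$.} We have
$$s\,\omega(96/5)>1.13>0.78>\omega(24/115).$$
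So Fact \ref{tangent} applies with $c=1/24$ and $b=4/5$. Put
$$k=-\phi'(1/24)=\frac{24}{23}+\frac{216}{121}=2.82860\ldots,\qquad\Theta=\tr T.$$
Using the tangent line for the fifteen smaller eigenvalues of $T$, we get
$$\tr\phi(T)\geq\phi(\tau)+15\phi(1/24)-k\left(\Theta-\tau-\tfrac58\right).$$
By \eqref{Tfacts}, $(1+\lambda_1)(1+\lambda_2)=6/(4-\Theta)$. In particular $\Theta\leq4/3$. Thus \eqref{ST} becomes
$$S(H)=\tr\phi(T)-16\phi(1/12)+8(1-s)\ln\frac{8/3}{4-\Theta}.$$
By convexity the last term is at least $3(1-s)(\Theta-\frac43)$. Since $3(1-s)<k$ and $\Theta\leq\frac43$, this is at least $k(\Theta-\frac43)$. The terms in $\Theta$ now cancel, and we are left with
$$S(H)\geq G(\tau):=\phi(\tau)+k\left(\tau-\tfrac{17}{24}\right)+15\phi(1/24)-16\phi(1/12).$$
We compute
$$15\phi(\tfrac1{24})-16\phi(\tfrac1{12})=1.34230\ldots,\quad\phi(\tfrac25)=-0.44267\ldots,\quad\phi(\tfrac45)=-1.59284\ldots.$$
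Hence $G(2/5)>0.027$ and $G(4/5)>0.008$. As $G$ is concave on $[2/5,4/5]$, we get $S(H)>0$, a contradiction.

\medskip
\textbf{Case 3: $\tau\geq4/5$.} By \eqref{Tfacts}, $\eta\geq2/3$. Hence
$$\ln\det(16H)\leq\ln(16\eta)+15\ln\frac{16(1-\eta)}{15}\leq\ln\frac{32}3+15\ln\frac{16}{45}<-13.14.$$
Since $H$ is a critical point, Lemmas \ref{large} and \ref{Delta} give
$$S(H)>-0.1692-1+\frac9{121}\left(16-\frac32\right)+\left(\frac9{121}-\frac1{15}\right)\cdot13.14>0.01.$$
This is again a contradiction.

This proves \eqref{claim} for all $X$, and with it Proposition \ref{key}.\qed

\subsection{The optimal exponent: proof of Theorem \ref{exponent}}
Now let $s>0$ be arbitrary, and put $H=\int dB_\theta^2\,d\mu$. Suppose that $s\geq s_X$. If $H$ is singular, then \eqref{det_ineq} is trivial. Otherwise it follows from Proposition \ref{key} and $\det(nH)\leq1$.

Conversely, suppose that \eqref{det_ineq} holds for all $\mu$. Take $H=(1-\epsilon)vv^T+\epsilon\,\id/n$ and let $\epsilon\to0$. Then $\det K(H)$ is of order $\epsilon$, while $\det H$ is of order $\epsilon^{n-1}$. Hence $s\geq1/(n-1)$. In the Cayley case, \eqref{Hu} also gives $1-9u^2/121\geq(1-u^2)^s$. Letting $u\to0$ yields $s\geq9/121$.\qed

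\section{Failure of $p$-entropy rigidity near $p=1$}\label{s5}
We prove Theorem \ref{failure}. Here $X=\RR\mathbf H^3$ and $h_0=2$.

Let $\psi$ be a smooth function on the unit tangent bundle $SM$, lifted to $SX$. A vector $v\in S_yX$ extends to the field of unit vectors pointing to the same point at infinity. Evaluating $\psi$ on this field gives a function on $X$. We write its gradient at $y$ as
$$D\psi(v)=\dot\psi(v)\,v+D^\perp\psi(v),\qquad D^\perp\psi(v)\perp v,$$
so that $\dot\psi$ is the derivative along the geodesic flow. A bar denotes the average over $S_yM$.

\medskip
\textit{Step 1: A family of conformal metrics.} For small $\epsilon$, put
$$P=1+\epsilon\psi,\qquad Y=2v+\frac{\epsilon D\psi}P,\qquad\varrho=\frac{\overline{P|Y|}}{2\overline P},\qquad g=\varrho^2g_0.$$
Norms without a subscript refer to $g_0$. The metric $g$ is smooth, and it tends to $g_0$ in $C^\infty$ as $\epsilon\to0$. We claim that
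\begin{align}\label{upper}
h_p(g)^p\leq\max_M\frac{\overline{P|Y|^p}}{\varrho^p\,\overline P}.
\end{align}

Fix a non-zero function $0\leq\zeta\in C_c^\infty(1,2)$. For $y,z\in X$, let $R$ be their hyperbolic distance and let $v\in S_yX$ point to $z$. For large $R_0$, define
$$u_z(y)=\zeta(R/R_0)\left(e^{-2R}P(v)\right)^{1/p}.$$
The covariant derivative of the field pointing to $z$ is $-\coth R$ on $v^\perp$. For the field pointing to infinity it is $-1$. Hence
$$p\nabla u_z=\left(e^{-2R}P\right)^{1/p}\big(\zeta(R/R_0)\,Y+O(1/R_0)\big).$$
Integrating over $z$ in polar coordinates centered at $y$, we find that, uniformly in $y$,
$$\frac{p^p\int_X|du_z(y)|_g^p\,dz}{\int_Xu_z(y)^p\,dz}\longrightarrow\frac{\overline{P|Y|^p}}{\varrho^p\,\overline P}(y)\qquad\text{as }R_0\to\infty.$$
Now integrate the inequality $\int|du_z|_g^p\,d\widetilde\sigma\geq\Lambda_p(g,\sigma)\int u_z^p\,d\widetilde\sigma$ over $z$ in a fundamental domain. Since $u_{\gamma z}(\gamma y)=u_z(y)$, we may instead let $z$ range over $X$ and $y$ over a fundamental domain. This proves \eqref{upper}.

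The right hand side of \eqref{upper} is continuous in $p$ and equals $2$ at $p=1$. So it suffices to choose $\psi$ such that $\vol(M,g)<\vol(M,g_0)$ for all small $\epsilon\neq0$.

\medskip
\textit{Step 2: The volume.} Put $\alpha=\overline\psi$ and $\beta=\overline{\dot\psi}$. Then
$$\varrho=1+\frac\epsilon2\beta+\epsilon^2\left(\frac18\overline{|D^\perp\psi|^2}-\frac12\alpha\beta\right)+O(\epsilon^3).$$
The geodesic flow preserves the Liouville measure, so $\int_M\beta\,dg_0=0$. Therefore
\begin{align}\label{second}
\vol(M,g)=\vol(M,g_0)+\frac38\epsilon^2\int_M\left(\overline{|D^\perp\psi|^2}+2\beta^2-4\alpha\beta\right)dg_0+O(\epsilon^3).
\end{align}

\textit{Step 3: The choice of $\psi$.} The following functions are modelled on the horospherically invariant distributions attached to Laplace eigenfunctions (see \cite{DFG}). Take a real eigenfunction $\varphi\neq0$ on $M$ with eigenvalue $1+r^2$, where $r>0$. Let $c_v$ be the geodesic with initial vector $v$, and put
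$$\psi_L(v)=\frac1L\int_0^Le^tk(t)\,\varphi(c_v(t))\,dt,\qquad k(t)=r\sin rt+2\cos rt.$$
The average of $\varphi(c_v(t))$ over $S_yM$ is $\Phi(t)\varphi(y)$, where $\Phi(t)=\sin(rt)/(r\sinh t)$. As $t\to\infty$,
$$e^t\Phi(t)=\tfrac2r\sin rt+o(1),\qquad e^t\Phi'(t)=2\cos rt-\tfrac2r\sin rt+o(1).$$
Averaging against $k$ shows that $\alpha\to\varphi$ and $\beta\to\varphi$ uniformly as $L\to\infty$.

Stable Jacobi fields orthogonal to $c_v$ are $e^{-t}$ times parallel fields. So in an oriented orthonormal frame $(v,e_2,e_3)$, the components of $D^\perp\psi_L$ are
$$\frac1L\int_0^Lk(t)\,d\varphi(e_i(t))\,dt,\qquad i=2,3,$$
where $e_i(t)$ is the parallel transport of $e_i$ along $c_v$. The frame flow of $M$ is mixing by Moore's theorem \cite{Moore}. It therefore has no $L^2$ eigenfunction of frequency $\pm r$. By the mean ergodic theorem, these components tend to $0$ in $L^2$.

Thus, for $\psi=\psi_L$, the integral in \eqref{second} tends to $-2\int_M\varphi^2\,dg_0<0$. Fixing a large $L$ and then taking $\epsilon$ small proves Theorem \ref{failure}.\qed

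\end{document}
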